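\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\begin{document}
\title[Exceptional preimages in Littlewood's theorem]{An elementary construction of exceptional preimages in Littlewood's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Littlewood, made unconditional by Lewis and Wu, an entire
function of finite positive order takes almost every value mostly inside one
thin subset of the plane. Geyer used Siegel disks and Poincar\'e functions to
show that the number of preimages outside any such subset can grow
logarithmically, even if the singular values are bounded. We give a short proof
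that uses no dynamics. The examples are explicit power series, and they exist
for every order greater than $1/2$.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Throughout, $\D_r$ is the disk $|z|<r$. The symbols $\#A$ and $|A|$ stand for
the number of elements and the area of a set $A\subset\C$, and
$\dens(A,B)=|A\cap B|/|B|$. The singular values of an entire function are its
critical values and its finite asymptotic values. The entire functions for
which these form a bounded set make up the class $\cB$.

If $P$ is a polynomial of degree $n$, the square of its spherical derivative
$P^\#=2|P'|/(1+|P|^2)$ has integral $4\pi n$ over the plane. Hence the integral
of $P^\#$ over $\D_1$ is at most $2\pi\sqrt n$. Littlewood \cite{Lit} predicted
that the exponent $1/2$ could be lowered. Eremenko and Sodin \cite{ES} obtained
the bound $o(\sqrt n)$, and the full prediction was confirmed in 1988.

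\begin{thm}[Lewis, Wu \cite{LW}]
For some absolute constant $\alpha>0$, the integral of $P^\#$ over $\D_1$ is
$O(n^{1/2-\alpha})$, uniformly over the polynomials $P$ of degree $n$.
\end{thm}

Littlewood had already derived a consequence for value distribution. We recall
it, in the form given in \cite{Gey}, as motivation only.

\begin{cor}[Littlewood \cite{Lit}]
Fix $0<\beta<\alpha$. To each entire function $f$ of order $\rho\in(0,\infty)$
there corresponds an open set $S$ with $\dens(S,\D_r)=O(r^{-2\rho\beta})$ such
that, for almost every $w$ and each $\epsilon>0$, the set
$E_w=f^{-1}(w)\setminus S$ has $O(r^{\rho-(\alpha-\beta)\rho+\epsilon})$ points
in $\D_r$ as $r\to\infty$.
\end{cor}

The points of $E_w$ are the \emph{exceptional preimages} of $w$. Geyer
\cite{Gey} showed that they cannot always be reduced to a finite set, even for
$f\in\cB$. In his examples $\#(E_w\cap\D_r)$ is asymptotically at least
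$(\rho/\log2)\log r$, for a set of $w$ of positive measure. The examples exist
for almost every $\rho>\log2/\log3$, and for some $\rho>1/2$ arbitrarily close
to $1/2$. They are Poincar\'e functions of quadratic polynomials with Siegel
disks. Epstein and Rempe-Gillen \cite{ER} independently used functions of this
kind as counterexamples to the related \emph{area property}.

Geyer's proof rests on Siegel's linearization theorem, on the description of the
order and the singular values of a Poincar\'e function, and on Koebe's
distortion theorem. Orders near $1/2$ need a second construction, in which
periodic Siegel disks are found by bifurcation near the Chebyshev polynomial. In
this note one power series covers all orders at once. Apart from basic complex
analysis and measure theory, we use only the leading term in the classical
asymptotics of the Mittag-Leffler function.

\begin{thm}\label{main}
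For every $\rho>1/2$ and every $\kappa>0$ there are a function $f\in\cB$ of
order $\rho$ and a nonempty open set $W\subset\C$ with the following property.
If $C,\delta>0$ and $S\subset\C$ is a Borel set with
$\dens(S,\D_r)\le Cr^{-\delta}$ for all $r>0$, then for almost every $w\in W$
the set $E_w=f^{-1}(w)\setminus S$ satisfies
\begin{equation}\label{goal}
\liminf_{r\to\infty}\frac{\#(E_w\cap\D_r)}{\log r}\ge\kappa .
\end{equation}
\end{thm}

Taking $\kappa=\rho/\log2$ gives both parts of Geyer's theorem
\cite[Theorem~3]{Gey}. It also gives the full range $\rho>1/2$, which he
mentions as a possibility. No transcendental function in $\cB$ has order less
than $1/2$ (see \cite[\S1]{AB}), and we do not treat $\rho=1/2$.

\begin{rem}
The statement in \cite{Gey} reads ``every $w\in W$''. This has to be understood
up to a null set depending on $S$, which is what the proof there establishes.
The literal version fails for every nonconstant $f$: given $w\in W$, the
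countable set $S=f^{-1}(w)$ has density zero and leaves $E_w$ empty.
\end{rem}

\section{Proof}

Our model is the function $z^{ia}$ with $a>0$. It is invariant under dilation by
$e^{2\pi/a}$, and it solves $zf'-iaf=0$. To obtain an entire solution, we put on
the right-hand side a function of order $\rho$ that decays in a sector.
Integrating this equation will show both that $f\in\cB$ and that $f$ resembles
the model in the sector. The last step, a Borel--Cantelli argument on a
geometric sequence of domains, is taken from \cite{Gey}.

Fix $\rho>1/2$ and an angle $\theta$ with
$\pi/(2\rho)<\theta<\min(\pi,\pi/\rho)$. Using principal branches, put
\[
G(z)=\sum_{n=0}^\infty\frac{z^n}{\Gamma(1+n/\rho)},
\qquad
u(z)=\begin{cases}
\exp(z^\rho), & |\arg z|\le\theta,\\
0, & \theta<|\arg z|\le\pi .
\end{cases}
\]
Thus $G$ is the Mittag-Leffler function of order $\rho$. Its classical
asymptotics (\cite{ML}; see \cite[\S6]{HMS} for this form) provide a constant
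$K$ with
\begin{equation}\label{ml}
|G(z)-\rho u(z)|\le K/|z|\qquad\text{for } |z|\ge1 .
\end{equation}
For a parameter $a>0$, to be chosen later, define
\begin{equation}\label{def}
f(z)=\sum_{n=0}^\infty\frac{z^n}{(n-ia)\,\Gamma(1+n/\rho)} .
\end{equation}
The coefficients $b_n$ of this series satisfy $\log(1/|b_n|)\sim(n/\rho)\log n$
by Stirling's formula, so $f$ is entire of order $\rho$. Comparing coefficients
gives
\begin{equation}\label{ode}
zf'(z)-iaf(z)=G(z).
\end{equation}

\smallskip
We first show that $f\in\cB$. The point is that $G$ dominates $f$ wherever $f$
is large. Let $h=f-z^{-\rho}u$. Differentiating along a ray from the origin and
using \eqref{ode}, we find
\[
zh'-iah=(G-\rho u)+(\rho+ia)z^{-\rho}u .
\]
At $z=te^{i\phi}$, the left-hand side has the same modulus as
$t\frac{d}{dt}\bigl(t^{-ia}h(te^{i\phi})\bigr)$. So for $z=re^{i\phi}$ with
$r\ge R\ge1$, the estimate \eqref{ml} yields
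\[
|h(z)|\le|h(Re^{i\phi})|
+\int_R^r\left(\frac{K}{t^2}
+\frac{(\rho+a)\,|u(te^{i\phi})|}{t^{\rho+1}}\right)dt .
\]
On each ray $|u|$ is either increasing or at most $1$, so
$|u(te^{i\phi})|\le1+|u(z)|$ in this integral. Since
$|f(z)|\le|h(z)|+R^{-\rho}|u(z)|$, it follows that
\[
|f(z)|\le C_R+(2+a/\rho)R^{-\rho}|u(z)|\qquad\text{for } |z|\ge R,
\]
where $C_R$ does not depend on $z$. Fix $R$ so large that the coefficient of
$|u(z)|$ is at most $\rho/(2a)$. As $\rho|u|\le|G|+K$, we obtain
$2a|f|\le|G|+L$ for $|z|\ge R$, with a constant $L>0$. After enlarging $L$, this
holds in the whole plane. Now \eqref{ode} gives
\begin{equation}\label{expand}
|zf'(z)|\ge|G(z)|-a|f(z)|\ge a|f(z)|-L .
\end{equation}

Hence $\Omega=\{w:|w|>(L+1)/a\}$ contains no critical value, and every local
branch $\psi$ of $f^{-1}$ in $\Omega$ satisfies $|\psi'|\le|\psi|$. When $\psi$
is continued along a path of finite length in $\Omega$, this inequality keeps
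$\psi$ and $\psi'$ bounded, so the continuation never breaks down. Therefore $f$
is a covering map over $\Omega$, and $\Omega$ contains no asymptotic value
either. This proves that $f\in\cB$. (Recognizing the class $\cB$ from a lower
bound for $|zf'|$ is an idea of Sixsmith \cite{Six}. Aspenberg and Bergweiler
\cite[\S4]{AB} used the Mittag-Leffler asymptotics to show that $G$ itself is in
$\cB$.)

\smallskip
Next we describe $f$ near the negative axis and choose $a$. In the sector
$\Sigma=\{\zeta\ne0:|\arg\zeta|<\pi-\theta\}$ we have $u(-\zeta)=0$, and
$\zeta^{\pm ia}$ is bounded. So \eqref{ode} and \eqref{ml} give
\[
\frac{d}{d\zeta}\bigl(\zeta^{-ia}f(-\zeta)\bigr)
=\zeta^{-ia-1}G(-\zeta)=O(|\zeta|^{-2})
\qquad\text{for }\zeta\in\Sigma,\ |\zeta|\ge1 .
\]
Integrating from $1$ to $|\zeta|$, and then along a circular arc to $\zeta$, we
get
\begin{equation}\label{asym}
f(-\zeta)=c(a)\,\zeta^{ia}+O(1/|\zeta|)
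\qquad\text{as }\zeta\to\infty\text{ in }\Sigma,
\end{equation}
where
\[
c(a)=\sum_{n=0}^\infty\frac{(-1)^n}{(n-ia)\,\Gamma(1+n/\rho)}
+\int_1^\infty t^{-ia-1}G(-t)\,dt .
\]
Regard $a$ for a moment as a complex variable in the strip $|\im a|<1$. The
integral is holomorphic there by \eqref{ml}, and the sum is meromorphic with a
pole at $a=0$. Thus $c$ does not vanish identically, and its zeros are isolated.
We fix a real $a\ge2\pi\kappa$ with $c(a)\ne0$.

\smallskip
It remains to count preimages. Let $\mu=e^{2\pi/a}$, so that $\mu^{ia}=1$. By
\eqref{asym}, the functions $f_k(\zeta)=f(-\mu^k\zeta)$ converge locally
uniformly in $\Sigma$ to the nonconstant function $g(\zeta)=c(a)\zeta^{ia}$.
Choose an open disk $\Delta$ centered at $1$, with closure in $\Sigma$, so small
that the disks $\Delta_k=-\mu^k\Delta$, $k\ge0$, are pairwise disjoint. Note
that $\Delta_k\subset\D_{2\mu^k}$. We take $W=g(\Delta)$, a nonempty open set.
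The convergence $f_k\to g$ has two consequences. By Hurwitz's theorem, each
$w\in W$ has a preimage under $f$ in $\Delta_k$ for all large $k$. Also, the
derivatives $f_k'$ have a common bound $M$ on $\Delta$, that is,
$|f'|\le M\mu^{-k}$ on $\Delta_k$.

Now let $S$ be as in the theorem. Then
\[
|f(S\cap\Delta_k)|\le\iint_{S\cap\Delta_k}|f'|^2\,dx\,dy
\le M^2\mu^{-2k}\,|S\cap\D_{2\mu^k}|\le4\pi M^2C\mu^{-k\delta}.
\]
These areas have a finite sum, so by the Borel--Cantelli lemma almost every $w$
lies in only finitely many of the sets $f(S\cap\Delta_k)$. If such a $w$ belongs
to $W$, then $E_w$ meets $\Delta_k$ for all large $k$. Since the $\Delta_k$ are
disjoint and $\Delta_k\subset\D_r$ whenever $2\mu^k\le r$, we conclude that
\[
\#(E_w\cap\D_r)\ge\frac{\log r}{\log\mu}-O(1)=\frac{a}{2\pi}\log r-O(1).
\]
As $a\ge2\pi\kappa$, this proves \eqref{goal}. \qed

\begin{rem}
The series \eqref{def} is a generalized hypergeometric function in the sense of
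Wright (see \cite[\S8]{HMS}), and no novelty is claimed for it or for
\eqref{asym}. For $\rho=1$ it reduces to the incomplete gamma function:
$f(-\zeta)=\zeta^{ia}\gamma(-ia,\zeta)$ and $c(a)=\Gamma(-ia)$.
\end{rem}

\end{document}
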